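\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\db}{\overline\partial}

\begin{document}

\title[Non-abelian Hodge correspondence on LCK manifolds]{Non-abelian Hodge correspondence on Vaisman manifolds and on locally conformally K\"ahler manifolds with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a non-abelian Hodge correspondence on every compact locally conformally K\"ahler manifold with potential of dimension at least three. Simple flat bundles correspond to stable Higgs bundles, of arbitrary degree, whose real first Chern class and basic discriminant vanish. On a Vaisman manifold, the correspondence is a homeomorphism onto an open and closed part of the moduli space of all stable Higgs bundles, and an extended Hitchin map is proper.
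\end{abstract}

\maketitle

\section{Introduction}
On a compact K\"ahler manifold, simple flat bundles correspond to stable Higgs bundles with vanishing Chern classes \cite{Cor,Si}. This fails for general Gauduchon manifolds \cite{Bi}, and it is a basic problem to find the non-K\"ahler manifolds which have such a correspondence. It is known for manifolds of Fujiki class $\mathcal C$ \cite{BD}, for balanced metrics of Hodge--Riemann type \cite{CW}, and for certain astheno-K\"ahler manifolds \cite{PSZ}. In this paper we solve the problem for locally conformally K\"ahler (LCK) manifolds with potential of dimension $n\ge3$. These are exactly the compact complex submanifolds of linear Hopf manifolds \cite{OV1,OV2}. They include the Vaisman manifolds, which carry neither balanced nor astheno-K\"ahler metrics, so the results above do not apply.

The usual statement needs two changes, already on a Hopf manifold. There are flat line bundles with no pluriharmonic metric. There are also stable bundles which are not flat although all their de Rham and Bott--Chern Chern classes vanish (Example \ref{ex}). For the first point, we use pluriharmonic metrics on a covering which the deck transformations multiply by constants. We call a flat bundle and a Higgs bundle related by such a metric \emph{partners} (Definition \ref{partner}). For the second point, we need a finer characteristic number.

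\begin{theorem}\label{TA}
Let $M$ be a compact Vaisman manifold of dimension $n\ge3$. Every stable Higgs bundle $(E,\Phi)$ on $M$ has a unique basic structure for the canonical foliation. Its basic discriminant satisfies $\Delta(E,\Phi)\ge0$.
\end{theorem}

Basic structures and $\Delta$ are defined in Section \ref{basic}. Our main result is the following.

\begin{theorem}\label{TB}
Let $M$ be a compact Vaisman manifold, or more generally a compact LCK manifold with potential, of dimension $n\ge3$. Taking partners is a bijection between the isomorphism classes of
\begin{itemize}
\item simple flat complex vector bundles on $M$, and
\item stable Higgs bundles $(E,\Phi)$ on $M$ with $c_1(E)=0$ in $H^2(M,\R)$ and $\Delta(E,\Phi)=0$.
\end{itemize}
\end{theorem}

The Higgs bundles here are ordinary ones, and no invariance is assumed. In the Vaisman case, stability refers to the Vaisman metric. In general there is no canonical foliation, and we define the degree and $\Delta$ by degenerating $M$ to a Vaisman manifold (Section \ref{pot}). The Higgs bundles in Theorem \ref{TB} turn out to be stable for every Gauduchon metric.

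For a Vaisman manifold we also compare the moduli space $\mathcal M^s_{flat}$ of simple flat bundles of rank $r$ with the moduli space $\mathcal M^{st}_{Higgs}$ of all stable Higgs bundles of rank $r$.

\begin{theorem}\label{TC}
On a compact Vaisman manifold of dimension $n\ge3$, the function $\Delta$ is locally constant on $\mathcal M^{st}_{Higgs}$. Taking partners is a homeomorphism from $\mathcal M^s_{flat}$ onto an open and closed subset of $\mathcal M^{st}_{Higgs}$.
\end{theorem}

Finally, the Hitchin map becomes proper on the whole character variety once $r$ real weights are added to it (Theorem \ref{TD}). We prove these two statements on moduli spaces only for Vaisman manifolds.

The closest earlier results are the following. Biswas and Kasuya \cite{BK} proved a correspondence on Sasakian manifolds, for Higgs bundles which are basic by assumption. Kobayashi--Hitchin correspondences for basic and for equivariant bundles are in \cite{BH,GKO}. For $\Phi=0$, the existence part of Theorem \ref{TA} is due to Verbitsky (\cite{Ve}, see also \cite{OV2}), and we extend his integral argument to Higgs fields. Kokarev and Kotschick \cite{KK} proved the pluriharmonicity of Weyl harmonic maps on Vaisman manifolds, to which Proposition \ref{flat} is closely related. Kasuya \cite{Ka} proved that the basic structure of a simple flat bundle with trivial determinant on a Sasakian manifold is constant under deformation, using the absence of trace-free parallel endomorphisms. Proposition \ref{rigid} applies the same mechanism to connections which need not be flat. The use of compact operators and Jordan decompositions in Section \ref{pot} follows Ornea and Verbitsky \cite{OV1,OV2}.

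\section{Vaisman manifolds and Higgs bundles}
Compact manifolds are assumed connected. We assume $n\ge3$ and put $m=n-1$.

\subsection{Vaisman manifolds}
A Hermitian manifold $(M,J,g,\omega)$ is \emph{Vaisman} if $d\omega=\theta\wedge\omega$ for a nonzero parallel $1$-form $\theta$. Let $M$ be compact, normalize $|\theta|=1$, and put $\xi=\theta^\sharp$ and $\eta=g(J\xi,\cdot)$. We recall from \cite{OV2} that $\xi$ and $J\xi$ are commuting, real holomorphic Killing fields, that $g$ is Gauduchon, and that
\[\omega=\omega_0+\theta\wedge\eta,\qquad \omega_0=-d\eta .\]
The form $\omega_0$ is a transverse K\"ahler form for the \emph{canonical foliation} $\Sigma=\langle\xi,J\xi\rangle$. Put $Z=\xi^{1,0}$ and $\tau=\theta+i\eta$. Then $\tau$ has type $(1,0)$, $\tau(Z)=1$ and $d\tau=-i\omega_0$.

A form is \emph{horizontal} if its contractions with $\Sigma$ vanish. It is \emph{basic} if its differential is horizontal as well. Since $d(\theta\wedge\eta)=\theta\wedge\omega_0$, every basic $(2m-1)$-form $\beta$ satisfies
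\begin{equation}\label{stokes}
\int_M d\beta\wedge\theta\wedge\eta=0 .
\end{equation}
We write $\Omega=\omega_0^{m-2}\wedge\theta\wedge\eta$, and $\Lambda$ for the contraction with $\omega$.

Let $E$ be a Hermitian vector bundle. We call an $\End(E)$-valued $2$-form $R$ \emph{admissible} if
\[(R^{1,1})^*=-R^{1,1},\qquad (R^{2,0})^*=R^{0,2},\qquad \Lambda R=0,\]
where $(A\otimes\alpha)^*=A^*\otimes\overline\alpha$.

\begin{lemma}\label{sign}
Let $R$ be admissible.
\begin{enumerate}
\item $\tr(R\wedge R)\wedge\omega_0^{m-1}\ge0$, with equality exactly where $R$ is horizontal.
\item If $R$ is horizontal, then $\tr(R\wedge R)\wedge\Omega\ge0$, with equality exactly where $R=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a point, choose $(1,0)$-forms $e^0,\dots,e^m$ with $\theta\wedge\eta=ie^0\wedge\bar e^0$ and $\omega_0=i\sum_{a\ge1}e^a\wedge\bar e^a$. Write
\[R^{1,1}=\sum R_{ab}\,e^a\wedge\bar e^b,\qquad R^{2,0}=\sum_{a<b}S_{ab}\,e^a\wedge e^b .\]
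Then $R_{ab}^*=R_{ba}$ and $\sum_aR_{aa}=0$. For $a<b$, the coefficient of $(ie^a\wedge\bar e^a)\wedge(ie^b\wedge\bar e^b)$ in $\tr(R\wedge R)$ is
\[\kappa_{ab}=2\bigl(|R_{ab}|^2+|S_{ab}|^2-\tr R_{aa}R_{bb}\bigr).\]
The form in (1) is a positive multiple of the volume form times
\[\sum_{b\ge1}\kappa_{0b}=2|R_{00}|^2+2\sum_{b\ge1}\bigl(|R_{0b}|^2+|S_{0b}|^2\bigr).\]
For horizontal $R$, the corresponding factor in (2) is
\[\sum_{1\le a<b}\kappa_{ab}=\sum_{a\ge1}|R_{aa}|^2+2\sum_{1\le a<b}\bigl(|R_{ab}|^2+|S_{ab}|^2\bigr).\qedhere\]
\end{proof}

\begin{lemma}\label{exact}
An exact admissible scalar $2$-form is zero. Every exact real $(1,1)$-form equals $c\,\omega_0+i\partial\db f$ for some $c\in\R$ and some real function $f$.
\end{lemma}
\begin{proof}
Let $\rho=d\beta$ be admissible. By Stokes' theorem and Lemma \ref{sign}(1), $\rho$ is horizontal, hence basic. Average $\beta$ over the closure of the flows of $\xi,J\xi$ in the isometry group. Then $\beta(\xi)$ and $\beta(J\xi)$ are constant by Cartan's formula. Subtracting multiples of $\theta$ and $\eta$, we get $\rho=c\,\omega_0+d\beta'$ with $\beta'$ basic. Integrating against $\omega_0\wedge\Omega$ gives $c=0$, by \eqref{stokes} and $\Lambda\rho=0$. Hence $\int\rho^2\wedge\Omega=0$, and $\rho=0$ by Lemma \ref{sign}(2).

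Let $\alpha$ be an exact real $(1,1)$-form. As $g$ is Gauduchon, the image of $i\Lambda\partial\db$ consists of the functions of mean zero. So we can choose $c,f$ such that $i(\alpha-c\,\omega_0-i\partial\db f)$ is admissible, and the first statement applies.
\end{proof}

\subsection{Higgs bundles and pluriharmonic metrics}
A \emph{Higgs bundle} is a holomorphic bundle $E$ with $\Phi\in H^0(\End(E)\otimes\Omega^1_M)$ such that $\Phi\wedge\Phi=0$. For a Hermitian metric $h$ with Chern connection $\nabla$ and curvature $F$, put $D_h=\nabla+\Phi+\Phi^*$. The curvature of $D_h$ is
\begin{equation}\label{curv}
R=\partial\Phi+\bigl(F+[\Phi,\Phi^*]\bigr)+\db\Phi^* ,
\end{equation}
where $\partial,\db$ are the components of $d^\nabla$. The metric is \emph{pluriharmonic} if $R=0$. Conversely, a flat connection $D$ and a metric $h$ give a decomposition $D=\nabla+\Psi$ with $\nabla$ unitary and $\Psi$ self-adjoint. The metric is \emph{harmonic} if $\nabla^*\Psi=0$.

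On a compact Gauduchon manifold, degrees of sheaves are computed with $\omega^{n-1}$. A Higgs bundle is \emph{stable} if every proper nonzero saturated $\Phi$-invariant subsheaf has smaller slope. Its endomorphisms are then scalars. We use the two standard existence theorems.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm(\cite{Cor})} A flat bundle on a compact Riemannian manifold has a harmonic metric if and only if it is semi-simple. The metric is unique up to flat automorphisms.
\item {\rm(\cite{LT,Ja})} A stable Higgs bundle on a compact Gauduchon manifold has a metric, unique up to a constant, for which $i\Lambda R$ is a constant scalar. Conversely, a Higgs bundle with such a Hermitian--Einstein metric is an orthogonal sum of stable ones.
\end{enumerate}
\end{theorem}
For simple flat bundles and stable Higgs bundles, these metrics can be chosen locally to depend continuously on the data in the $C^\infty$ topology. This is the usual application of the implicit function theorem, as the linearized equations are elliptic of index zero and have only the constants as kernel.

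\begin{lemma}\label{sect}
Let $(E,\Phi,h)$ be a Hermitian Higgs bundle on a compact complex manifold, and $s$ a section. Assume either $D_hs=0$, or that $h$ is pluriharmonic and $\db s=\Phi s=0$. Then $\nabla s=\Phi s=\Phi^*s=0$.
\end{lemma}
\begin{proof}
Let $v$ be a holomorphic coordinate vector field. In the first case $\partial_v|s|^2=-2\langle\Phi_vs,s\rangle$, and $\db\Phi=0$ gives
\[\partial_{\bar v}\partial_v|s|^2=2|\Phi_vs|^2+2|\Phi_v^*s|^2 .\]
In the second case $F=-[\Phi,\Phi^*]$ gives
\[\partial_{\bar v}\partial_v|s|^2=|\nabla_vs|^2+|\Phi_v^*s|^2 .\]
So $|s|^2$ is plurisubharmonic, hence constant, and the right-hand sides vanish.
\end{proof}

Let $\widetilde M\to M$ be a Galois covering of a compact complex manifold, with $\widetilde M$ not necessarily connected. Let $\chi$ be a homomorphism from the deck group to $\R$. We assume:
\begin{equation}\label{star}
\text{no pluriharmonic function $f$ satisfies $\gamma^*f=f+\chi(\gamma)$ for all $\gamma$.}
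\end{equation}
For a Vaisman manifold we take a covering on which $\theta=d\varphi$, with $\gamma^*\varphi=\varphi+\chi(\gamma)$. Here $i\partial\db\varphi=-\omega_0/2$. Condition \eqref{star} holds, since otherwise $f-\varphi$ would be a function on $M$ with $i\partial\db(f-\varphi)=\omega_0/2$, which is impossible at a maximum.

\begin{definition}\label{partner}
A metric $\tilde h$ on the pull-back of a bundle to $\widetilde M$ is \emph{automorphic of weight} $c\in\R$ if $\gamma^*\tilde h=e^{2c\chi(\gamma)}\tilde h$ for all $\gamma$. A flat connection $D$ and a Higgs structure on a smooth bundle over $M$ are \emph{partners} if $D=D_{\tilde h}$ on $\widetilde M$ for an automorphic metric $\tilde h$.
\end{definition}

Scaling a metric by a constant does not change $\nabla$ or $\Psi$. So, for a pluriharmonic automorphic metric, the Higgs structure descends to $M$ if and only if the flat connection does. The partner of a simple flat bundle is stable for every Gauduchon metric. Indeed, a conformal change of $\tilde h$ is a Hermitian--Einstein metric on $M$, and an orthogonal splitting into Higgs bundles is $D$-invariant.

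\begin{lemma}\label{uniq}
Consider a simple flat bundle, or a Higgs bundle with only scalar endomorphisms. It has at most one automorphic pluriharmonic metric up to a constant, and hence at most one partner.
\end{lemma}
\begin{proof}
Let $\tilde h,\tilde h'$ be two such metrics. The function $\log(\det\tilde h'/\det\tilde h)$ is pluriharmonic, so the weights agree by \eqref{star}. The induced metric on the bundle of homomorphisms between the two structures therefore descends to $M$. Lemma \ref{sect} applies to the identity map $s$. Thus $s^*s$ is both a flat endomorphism and a Higgs endomorphism, and so it is a scalar.
\end{proof}

On a Vaisman manifold, let $L_c$ be the trivial line bundle with flat connection $d+c\theta$, where $c\in\R$. The metric $e^{2c\varphi}|\cdot|^2$ is parallel. So the partner of $L_c$ is the underlying holomorphic bundle with zero Higgs field, which we also denote by $L_c$. The Chern connection of $|\cdot|^2$ is $d-ic\eta$, with curvature $ic\,\omega_0$. Hence $\deg L_c$ is a nonzero multiple of $c$, and every bundle has a unique twist by some $L_c$ of degree zero.

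\subsection{Basic structures}\label{basic}
A \emph{basic structure} on a Higgs bundle over a Vaisman manifold is a flat partial connection along $\Sigma$ for which the holomorphic structure, the Higgs field and some Hermitian metric are locally pulled back from the space of leaves.

A connection $D$ with horizontal curvature is locally pulled back from the space of leaves. If a $1$-form $a$ with values in $\End(E)$ is basic for $D$, then $D+a$ again has horizontal curvature. The Chern forms of $D$ and $D+a$ then differ by differentials of basic forms. Thus a basic structure determines Chern classes $c_{k,B}$ in basic cohomology. By \eqref{stokes} we can define, in rank $r$, the \emph{basic discriminant}
\begin{equation}\label{disc}
\Delta=\int_M\bigl(2r\,c_{2,B}-(r-1)c_{1,B}^2\bigr)\wedge\Omega
=\frac{r}{4\pi^2}\int_M\tr(R^\circ\wedge R^\circ)\wedge\Omega .
\end{equation}
Here $R^\circ$ is the trace-free curvature of any connection which has horizontal curvature and induces the given partial connection.

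\section{The correspondence on Vaisman manifolds}
In this section $M$ is a compact Vaisman manifold.

\subsection{Stable Higgs bundles}
\begin{proof}[Proof of Theorem \ref{TA}]
The Chern connection of $L_c$ has horizontal curvature, so we may twist and assume $\deg E=0$. Let $h$ be the Hermitian--Einstein metric. The form $R$ in \eqref{curv} is admissible. The form $\tr(R\wedge R)$ is closed, and $\omega_0^{m-1}$ is exact because $m\ge2$. By Lemma \ref{sign}(1), $R$ is horizontal.

The endomorphism $\Phi(Z)$ is holomorphic and commutes with $\Phi$, so it is a scalar $b$. Put $\alpha=\frac1r\tr\Phi$. Its differential $d\alpha=\frac1r\tr R^{2,0}$ is horizontal of type $(2,0)$. Therefore $\alpha-b\tau$ is basic, with differential $d\alpha+ib\,\omega_0$. Integrating this against $\omega_0\wedge\Omega$ gives $b=0$ by \eqref{stokes}.

So $\Phi$ is horizontal. By \eqref{curv}, $F$ and $d^\nabla\Phi$ are horizontal too. The restriction of $\nabla$ to $\Sigma$, which is also that of $D_h$, is therefore a basic structure. Lemma \ref{sign}(2) and \eqref{disc} give $\Delta\ge0$, with equality if and only if $R^\circ=0$.

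For uniqueness, note that two basic structures agree in the direction $\overline Z$. In the direction $Z$ they differ by a holomorphic endomorphism commuting with $\Phi$, hence by a scalar $a$. If $h_1,h_2$ are invariant metrics for the two structures, then $Z\log(\det h_2/\det h_1)=ra$. Evaluating at a maximum gives $a=0$.
\end{proof}

\begin{proposition}\label{higgs}
A stable Higgs bundle has a partner if and only if $c_1(E)=0$ in $H^2(M,\R)$ and $\Delta(E,\Phi)=0$. The partner is then simple.
\end{proposition}
\begin{proof}
Twisting by $L_c$ changes none of these properties, so let $\deg E=0$. Suppose that there is a partner. Then $c_1(E)=0$. A conformal change of the automorphic metric is Hermitian--Einstein and has $R^\circ=0$, so $\Delta=0$.

Conversely, let $h$ be Hermitian--Einstein. If $\Delta=0$, then $R=\rho\cdot\mathrm{id}$ for an admissible form $\rho$. If $c_1(E)=0$, then $\rho$ is exact, and $\rho=0$ by Lemma \ref{exact}. Thus $D_h$ is flat.

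The fields $\xi,J\xi$ are geodesic. Hence, for a basic form $\Psi$, the divergence $\nabla^*\Psi$ can be computed on the local K\"ahler leaf spaces. If $d^\nabla\Psi=0$, the K\"ahler identities there give
\begin{equation}\label{harm}
\nabla^*\Psi=0\iff\Lambda\,\db\Psi^{1,0}=0 .
\end{equation}
So $h$ is harmonic and $D_h$ is semi-simple. By Lemma \ref{sect}, flat endomorphisms are Higgs endomorphisms, hence scalars. Therefore $D_h$ is simple.
\end{proof}

\subsection{Simple flat bundles}
\begin{proposition}\label{flat}
Let $(V,D)$ be a simple flat bundle with harmonic metric $h$, and write $D=\nabla+\Psi$. Then $\Psi(\xi)$ is a real constant $c$, and $h$ is pluriharmonic for $D-c\theta$. In particular $V$ has a partner.
\end{proposition}
\begin{proof}
Let $Y$ be $\xi$ or $J\xi$. Parallel transport lifts the flow of $Y$ to automorphisms of $(V,D)$ covering isometries. They take $h$ to harmonic metrics, hence to constant multiples of $h$. Differentiating, we find that $\Psi(\xi)=c$ and $\Psi(J\xi)=c'$ are real constants. Flatness gives
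\[d^\nabla\Psi=0,\qquad F=-\Psi\wedge\Psi .\]
So $\frac1r\tr\Psi-c\theta-c'\eta$ is basic with differential $c'\omega_0$, and $c'=0$ by \eqref{stokes}.

Replace $D$ by $D-c\theta$. The metric stays harmonic because $\theta$ is parallel. Now $\Psi$ and $F$ are horizontal, and $\Psi$ is basic. Put $\Phi=\Psi^{1,0}$. We have $\partial\Phi=0$ and $\db\Phi=-\partial\Phi^*$. The connection $D'=\nabla+i(\Phi-\Phi^*)$ therefore has curvature
\[R'=2i\,\db\Phi-2\,\Phi\wedge\Phi-2\,\Phi^*\wedge\Phi^* .\]
The form $iR'$ is horizontal. It is admissible by \eqref{harm} and the identity $(\Phi\wedge\Phi)^*=-\Phi^*\wedge\Phi^*$. Since $D'$ differs from the flat connection $D$ by a basic form, $\int\tr(R'\wedge R')\wedge\Omega=0$. Lemma \ref{sign}(2) gives $R'=0$. Thus $\db\Phi=0$, $\Phi\wedge\Phi=0$ and $F^{0,2}=0$, so $(\nabla^{0,1},\Phi)$ is a Higgs structure with pluriharmonic metric $h$. Tensoring with $L_c$ gives a partner of the original bundle.
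\end{proof}

We have seen that the partner of a simple flat bundle is stable. So Propositions \ref{higgs} and \ref{flat} and Lemma \ref{uniq} prove Theorem \ref{TB} for Vaisman manifolds.

\section{LCK manifolds with potential}\label{pot}
Let $M$ be a compact LCK manifold with potential. By \cite{OV1}, it embeds in a Hopf manifold $(\C^N\setminus0)/\langle A\rangle$, where all eigenvalues of $A\in GL_N(\C)$ have modulus less than one. We fix such an embedding, and this is all that we use about $M$. Let $\widetilde M\subset\C^N\setminus0$ be the preimage of $M$, and put $\chi(A)=1$. The set $X=\widetilde M\cup\{0\}$ is analytic by the Remmert--Stein theorem.

A function $f$ violating \eqref{star} would tend to $+\infty$ at $0$. But plurisubharmonic functions on $X\setminus0$ are bounded above near $0$, by the Grauert--Remmert extension theorem applied to the normalization. So \eqref{star} holds.

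\subsection{Degeneration to a Vaisman manifold}
Write the Jordan decomposition as $A=SU_1$, where $S$ is diagonalizable and $(U_t)_{t\in\R}$ is a unipotent one-parameter group commuting with $S$. A section of an $A$-equivariant sheaf is \emph{finite} if it lies in a finite-dimensional $A$-invariant space of global sections.

\begin{lemma}\label{jordan}
An $A$-equivariant coherent sheaf $\mathcal E$ on $\C^N$ is generated by finitely many finite sections. There are unique commuting lifts of $S$ and $U_t$ to $\mathcal E$ which act on finite sections through the Jordan decomposition of $A$. They commute with equivariant morphisms and preserve $A$-invariant coherent subsheaves.
\end{lemma}
\begin{proof}
Choose a ball $B$ centered at $0$, for a suitable Hermitian norm, with $AB\Subset B$. Pull-back by $A$ is a compact operator on the Fr\'echet space $H^0(B,\mathcal E)$. It acts invertibly on the finite-dimensional quotient $\mathcal E_0/\mathfrak m_0\mathcal E_0$. By the Riesz theory of compact operators, this quotient is spanned by the images of generalized eigenvectors with nonzero eigenvalues. These extend to $\C^N$ by equivariance. We obtain a finite-dimensional invariant space $W$ of sections. It generates $\mathcal E$ near $0$ by Nakayama's lemma, and then everywhere by equivariance.

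In the same way, the kernel of $\mathcal O\otimes W\to\mathcal E$ is generated by finite sections. Finite sections of $\mathcal O\otimes W$ are polynomial, because the eigenvalues on the homogeneous part of degree $d$ tend to zero as $d\to\infty$. The Jordan parts of $A$ on $\C[z_1,\dots,z_N]\otimes W$ are the tensor products of those on the factors, and they preserve all $A$-invariant subspaces. So they preserve the kernel and act on $\mathcal E$.

The result is unchanged if $W$ is enlarged, and any finite section can be put in $W$. This proves the second statement. The last one follows because equivariant morphisms take finite sections to finite sections.
\end{proof}

Applied to the ideal sheaf of $X$, the lemma shows that $S$ and $U_t$ preserve $X$. Put $M_0=\widetilde M/\langle S\rangle$. It is connected, since $U_t$ preserves the components of $\widetilde M$. Diagonal Hopf manifolds are Vaisman, and so are their compact complex submanifolds of dimension at least two \cite{OV2}. We fix such an induced Vaisman metric on $M_0$. Its Lee class is a multiple of the class of the covering $\widetilde M\to M_0$. The group $U_t$ acts holomorphically on $M_0$, in general not by isometries.

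Let $(E,\Phi)$ be a Higgs bundle on $M$, with pull-back $\widetilde E$. Let $j:\C^N\setminus0\to\C^N$ be the inclusion. As $\widetilde E$ has depth $n\ge3$, the sheaf $j_*\widetilde E$ is coherent \cite{Siu}. So is $j_*\widetilde{\mathcal F}$ for every saturated subsheaf $\mathcal F\subset E$ \cite{ST}. By Lemma \ref{jordan}, $S$ and $U_t$ act on $\widetilde E$. They preserve $\Phi$, because the forms $dz_k$ are finite and Jordan decomposition is compatible with tensor products.

Dividing by $S$, we obtain a $U_t$-equivariant Higgs bundle $(E_0,\Phi_0)$ on $M_0$. The saturated $\Phi$-invariant subsheaves $\mathcal F\subset E$ correspond exactly to the saturated $\Phi_0$-invariant subsheaves $\mathcal F_0\subset E_0$ which are invariant under all $U_t$. We put $\deg\mathcal F=\deg\mathcal F_0$, and define stability on $M$ with this degree. If $A=S$, nothing has changed.

\begin{proposition}\label{stable}
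$(E,\Phi)$ is stable if and only if $(E_0,\Phi_0)$ is stable.
\end{proposition}
\begin{proof}
The ``if'' part is clear. Assume that $E$ is stable. In this proof, subsheaves are saturated and invariant under the Higgs field.

We first show that $U_t$ preserves the degree of any subsheaf $\mathcal G\subset E_0$. The map $U_t$ acts trivially on de Rham cohomology. It fixes the Bott--Chern class $[\omega_0]$, since $\varphi\circ U_t-\varphi$ is a function on $M_0$. By Lemma \ref{exact},
\[c_1(U_t^*\mathcal G)=c_1(\mathcal G)+at\,[\omega_0]\]
in Bott--Chern cohomology, for a constant $a$. Each $U_t^*\mathcal G$ is a subsheaf of $E_0$, and the degrees of such subsheaves are bounded above by the Chern--Weil formula. Hence $a=0$.

The supremum of the slopes of subsheaves of $E_0$ is attained, by the argument of \cite{Br}. Namely, the orthogonal projections onto a maximizing sequence of subsheaves of fixed rank are bounded in $L^2_1$. A weak limit defines a subsheaf by \cite{UY}, whose degree is at least the limit of the degrees. Invariance under $\Phi_0$ passes to this limit. So there is a unique subsheaf of maximal slope and, among those, of maximal rank. It is $U_t$-invariant, and hence equals $E_0$. Thus $E_0$ is semi-stable.

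Take a maximal direct sum $\bigoplus\mathcal G_k\subset E_0$ of stable subsheaves with the slope of $E_0$. Its saturation contains every such subsheaf, so it is $U_t$-invariant and equals $E_0$. The two sheaves have the same degree, so the inclusion is an isomorphism in codimension one. They are reflexive, so $E_0=\bigoplus\mathcal G_k$.

The algebra of Higgs endomorphisms of $E_0$ is therefore a product of matrix algebras. The group $U_t$ acts on it continuously, hence by conjugation with $\exp(tb)$ for some element $b$. An eigenvector of $b$ in one factor gives a $U_t$-invariant minimal right ideal $I$. Then $IE_0$ is a $U_t$-invariant stable summand with the slope of $E_0$. So it equals $E_0$.
\end{proof}

For stable $E$ we put $\Delta(E,\Phi)=\Delta(E_0,\Phi_0)$. The quotients by $SU_t$ form a smooth family joining $(M,E)$ to $(M_0,E_0)$. So the real class $c_1(E)$ vanishes if and only if $c_1(E_0)$ does. Endomorphisms of $(E,\Phi)$ induce endomorphisms of $(E_0,\Phi_0)$, so they are scalars.

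\subsection{Proof of Theorem \ref{TB}}
By Lemma \ref{uniq}, it is enough to construct partners of the required kind in both directions.

Let $V$ be a simple flat bundle on $M$. Parallel transport lifts $U_t$ to automorphisms $P_t$ of the pull-back $\widetilde V$, which commute with $A$. Then $T=AP_{-1}$ is a lift of $S$, and $V_0=\widetilde V/\langle T\rangle$ is a flat bundle on $M_0$. It is simple, because $P_t$ preserves every flat subbundle. Let $\tilde h$ be its automorphic pluriharmonic metric, and $E'$ its partner on $M_0$.

The metric $P_t^*\tilde h$ is again pluriharmonic and automorphic for $T$. By Lemma \ref{uniq} it is a constant multiple of $\tilde h$. So $\tilde h$ is automorphic for $A=TP_1$, and $V$ has a partner $E$ on $M$.

On $\widetilde E$, the lift $T$ commutes with $A$. It therefore commutes with the lift of $S$ given by Lemma \ref{jordan}. The quotient of these two lifts is an automorphism of the stable Higgs bundle $E'$, hence a scalar. So $E_0$ is the tensor product of $E'$ with a flat line bundle. It is stable, with $c_1=0$ and $\Delta=0$, and the same holds for $E$.

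Conversely, let $E$ be stable with $c_1=0$ and $\Delta=0$. By Propositions \ref{stable} and \ref{higgs}, $E_0$ has an automorphic pluriharmonic metric $\tilde h$ and a simple partner $V_0$. The lift of $U_t$ preserves the Higgs bundle $E_0$, so it multiplies $\tilde h$ by a constant, by Lemma \ref{uniq}. Hence $\tilde h$ is automorphic for $A=SU_1$, and $E$ has a partner $V$ on $M$.

It remains to see that $V$ is simple. The lift of $U_t$ preserves $D_{\tilde h}$. It differs from parallel transport by a flat automorphism of $V_0$, which is a scalar. So every flat subbundle on $\widetilde M$ is $U_t$-invariant. If it is $A$-invariant, then it is $S$-invariant, and hence it is zero or everything. \qed

\section{Moduli spaces and properness}
In this section $M$ is a compact Vaisman manifold. The spaces $\mathcal M^s_{flat}$ and $\mathcal M^{st}_{Higgs}$ are disjoint unions, over the smooth bundles of rank $r$, of spaces of structures modulo complex gauge transformations. They carry the quotients of the $C^\infty$ topologies.

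\subsection{Rigidity of basic structures}
\begin{proposition}\label{rigid}
The function $\Delta$ is locally constant on the space of stable Higgs structures on a smooth bundle $E$.
\end{proposition}
\begin{proof}
Let $D=D_h$ be the connection of a stable Higgs structure with Hermitian--Einstein metric $h$. Let $D_1$ be that of a nearby stable structure. Both have horizontal curvature. Let $a$ be the trace-free part of $D_1-D$, which is small. The curvature of $D+a$ has the trace of that of $D$ and the trace-free part of that of $D_1$. In particular it is horizontal.

By Lemma \ref{sect}, $D$ has no nonzero trace-free parallel endomorphism. So $D^*D$ is invertible on trace-free endomorphisms. By the implicit function theorem, after a gauge transformation of determinant one we may assume $D^*a=0$, with $a$ still small.

Let $Y$ be $\xi$ or $J\xi$. Put $b=a(Y)$ and $L_Y=\iota_YD+D\iota_Y$. The form $Da+a\wedge a$ is horizontal, and contracting it with $Y$ gives
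\[L_Ya=Db+[a,b].\]
The flow of $Y$, lifted by $D$, preserves $g$, $h$ and $D$. So $L_Y$ commutes with $D^*$, and $D^*(Db+[a,b])=0$. Pairing with $b$ gives
\[\|Db\|_{L^2}\le2\|a\|_{C^0}\|b\|_{L^2}.\]
As $b$ is trace-free, we also have $\|b\|_{L^2}\le C\|Db\|_{L^2}$, where $C$ depends only on $D$ and $h$. Hence $b=0$ for small $a$, and then $L_Ya=0$. Thus $a$ is basic, and \eqref{disc} takes the same value on $D$ and on $D+a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
By Theorem \ref{TB}, the image of $\mathcal M^s_{flat}$ is the set where $c_1=0$ and $\Delta=0$. It is open and closed by Proposition \ref{rigid}. The partner of a flat bundle is computed from its harmonic metric and the constant $\Psi(\xi)$. The partner of a Higgs bundle is computed from its degree and its Hermitian--Einstein metric. These data vary continuously, so the bijection and its inverse are continuous.
\end{proof}

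\subsection{The Hitchin map}
Let $\mathcal R$ be the character variety of $\pi_1M$ in $GL_r(\C)$, whose points are the semi-simple flat bundles of rank $r$. Applying Proposition \ref{flat} to the simple summands, we can write
\[\Psi=\Phi+\Phi^*+\Psi(\xi)\,\theta\]
for a harmonic metric. Here $\Psi(\xi)$ has constant real eigenvalues $c_1\le\dots\le c_r$. These weights and the coefficients of the characteristic polynomial of $\Phi$ define a map
\[\sigma:\mathcal R\longrightarrow\R^r\times\bigoplus_{k=1}^rH^0(M,\operatorname{Sym}^k\Omega^1_M).\]

\begin{theorem}\label{TD}
The map $\sigma$ is continuous and proper.
\end{theorem}
\begin{proof}
We view harmonic metrics as equivariant harmonic maps from the universal covering to $GL_r(\C)/U(r)$. The norm of the differential is a fixed multiple of $|\Psi|$. After conjugation, we may require that a base point goes to the identity coset.

Let $[\rho_k]\to[\rho]$ in $\mathcal R$. By Kempf--Ness theory, the $[\rho_k]$ have semi-simple representatives in a compact set. Harmonic maps minimize energy, so their energies are bounded. The Bochner inequality for non-positively curved targets then bounds their derivatives. A subsequence of the normalized maps converges smoothly on compact sets to a harmonic map, equivariant for a representation with the character of $\rho$. This representation is semi-simple by Theorem \ref{known}(1), so it is conjugate to $\rho$. Since $\sigma$ is read off from $\Psi$, it is continuous.

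Now let $\sigma$ be bounded on a subset of $\mathcal R$. The local estimate in \cite[Lemma 2.7]{Si} bounds $|\Phi|$, for a pluriharmonic metric on a coordinate ball, in terms of the eigenvalues of $\Phi$. Hence $|\Psi|$ is uniformly bounded, and the normalized maps are uniformly Lipschitz. The images of a finite generating set of $\pi_1M$ then stay in a compact subset of $GL_r(\C)$. So the subset is relatively compact in $\mathcal R$.
\end{proof}

The weights cannot be omitted, because the bundles $L_c$ leave every compact subset of $\mathcal R$ and all have $\Phi=0$. We end by showing that $\Delta$ cannot be replaced by the usual Chern classes.

\begin{example}\label{ex}
Let $M=(\C^n\setminus0)/\langle\frac12\rangle$ with its standard Vaisman metric, and let $\pi:M\to\mathbb P^m$ be the projection. The bundle $\pi^*T\mathbb P^m$ is Hermitian--Einstein and has only scalar endomorphisms, so it is stable. Let $E$ be its twist of degree zero by some $L_c$, and put $\Phi=0$.

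The first Chern form of $E$ is zero, and the $k$-th is a constant multiple of $\omega_0^k$. Since
\[\partial\db(\tau\wedge\overline\tau)=\omega_0^2 ,\]
all Chern classes of $E$ vanish in Bott--Chern cohomology, and hence in de Rham cohomology. On the other hand, for the hyperplane class $H$ we have
\[2m\,c_2(T\mathbb P^m)-(m-1)c_1(T\mathbb P^m)^2=(m+1)H^2 .\]
So $\Delta(E,0)>0$, and $E$ has no partner. This agrees with $\pi_1M=\mathbb Z$, which has no simple representation of rank $m\ge2$.
\end{example}

\end{document}
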